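\documentclass[amsmath,amssymb,aps,prd,onecolumn,notitlepage]{revtex4-1}

\newcommand{\ab}{\bar\alpha_s}
\newcommand{\cH}{\tilde{\cal H}^{du}}
\newcommand{\cE}{\tilde{\cal E}^{du}}

\begin{document}

\title{Soft and hard mechanisms of the exclusive pion-induced Drell-Yan process\\
from a light-cone sum rule at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The reaction $\pi^-p\to\mu^+\mu^-n$ probes the generalized parton distributions (GPDs) of the
nucleon with a timelike photon. Its leading-power amplitude is known to two loops, while the
soft nonfactorizable amplitude, which matters at J-PARC energies, has been estimated with a
tree-level light-cone sum rule. We derive the complete twist-two sum rule through
$O(\alpha_s)$. We find that the known tree term must also be changed: the spectral density of
the pion channel is given by the difference between the outer branch of the GPD and the analytic
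continuation of its central branch. Without this subtraction the soft amplitude is of leading
power, in conflict with QCD factorization. With it, the soft amplitude is power suppressed, and
we obtain its exponent and phase. The $O(\alpha_s)$ term reproduces the factorization formula
with the asymptotic pion distribution amplitude at large dimuon mass, and it supplies a power
correction that can be added to the two-loop result without double counting. For the pion-pole
part of $\tilde E$, the same formula gives pion exchange with a timelike pion form factor that
contains both soft and hard terms. This connects two mechanisms that have so far been treated
separately.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

We study the production of a heavy muon pair in the reaction
$\pi^-p\to\gamma^*n\to\mu^+\mu^-n$ at small momentum transfer to the nucleon. When the pair mass
$Q'$ is large, the photon is mostly longitudinal, and the amplitude factorizes into a hard
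kernel, the pion distribution amplitude (DA), and the nucleon GPDs $\tilde H$ and
$\tilde E$~\cite{CFS,BDP}. A measurement is feasible with the pion beam at
J-PARC~\cite{Sawada}, and the hard kernel has recently been obtained at
next-to-next-to-leading order (NNLO)~\cite{Jia}.

The accessible masses, $Q'^2\simeq2$--$6$~GeV$^2$, are low enough that terms outside the
factorization formula can compete with it. One such term is the Feynman mechanism, in which a
slow parton passes between the pion and the nucleon and no hard gluon is exchanged.
Tanaka~\cite{Tanaka} estimated it with a light-cone sum rule at tree level and found a cross
section about five times the leading-order (LO) factorized one. To our knowledge this is still
the only sum rule for the process. Goloskokov and Kroll (GK)~\cite{GK} found a still larger
enhancement by inserting the measured timelike pion form factor into the pion-exchange
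amplitude. The first estimate involves only the outer (DGLAP) region of the GPDs, and the second
only the central (ERBL) region. The relation between them, and the effect of higher orders, were
left open in \cite{Tanaka}.

Here we carry the sum rule to $O(\alpha_s)$, which is its next-to-leading order (NLO). We also
correct its tree term and establish the relation to pion exchange. The main result is
Eq.~(\ref{main}).

Several ingredients are taken from earlier work. The correlator is that of \cite{Tanaka}. The
method was developed for the spacelike pion form factor by Braun and Halperin~\cite{BH} and, at
NLO, by Braun, Khodjamirian and Maul (BKM)~\cite{BKM}, who also showed how to match it to the
factorization formula. The one-loop coefficient function is known~\cite{BKM,oneloop,BJMM}, and
the transfer of form-factor kernels to GPDs follows \cite{BM}. A soft pion form factor was
continued to timelike momenta, in a local-duality model, in \cite{BRS}, and soft overlap in
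electroproduction was modeled in \cite{VGG}. The new problem for the nucleon is that a GPD,
unlike a DA, does not vanish at the point where a parton becomes soft, and has support on both
sides of that point.

Section~\ref{sec:2} fixes the notation and recalls the factorized amplitude. The sum rule is
derived in Sec.~\ref{sec:3}. In Sec.~\ref{sec:4} we work out its large-$Q'$ limit and scale
dependence, illustrate the size of the new terms, and discuss the pion pole.
Section~\ref{sec:5} contains our conclusions.

\section{QCD factorization at LO and beyond}
\label{sec:2}

We label the momenta as $\pi^-(q)\,p(p)\to\gamma^*(q')\,n(p')$ and set $Q'^2=q'^2$,
$P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$, and $\tau=Q'^2/(2p\cdot q)$. The skewness is
$\xi=-\Delta^+/(2P^+)$, which equals $\tau/(2-\tau)$ for an on-shell pion. Quark and pion masses
are neglected. The two nucleon structures are
\begin{equation}
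{\cal S}_H=\frac{\bar u(p')\gamma^+\gamma_5u(p)}{2P^+},\qquad
{\cal S}_E=\frac{\Delta^+\,\bar u(p')\gamma_5u(p)}{4m_NP^+}.
\end{equation}
For a longitudinal photon with polarization $\varepsilon$, where $\varepsilon\cdot q=-Q'/2$, we
write the amplitude as in \cite{BDP},
\begin{equation}
\varepsilon^\nu\langle n|j^{\rm em}_\nu(0)|\pi^-p\rangle
=-i\,\frac{4\pi f_\pi}{3Q'}\left[{\cal S}_H\cH+{\cal S}_E\cE\right],
\label{amp}
\end{equation}
with $f_\pi\simeq132$~MeV. The cross section is
\begin{equation}
\frac{d\sigma_L}{dt\,dQ'^2}=\frac{4\pi\alpha_{\rm em}^2}{27}\frac{\tau^2f_\pi^2}{Q'^8}
\left[(1-\xi^2)|\cH|^2-2\xi^2{\rm Re}\big((\cH)^*\cE\big)
-\frac{\xi^2t}{4m_N^2}|\cE|^2\right].
\end{equation}
We display formulas for $\cH$. Those for $\cE$ follow from $\tilde H\to\tilde E$.

The GPDs enter through a single combination. With $\tilde H^{du}=\tilde H^u-\tilde H^d$, it is
\begin{equation}
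\Phi(y)=e_u\tilde H^{du}(x,\xi,t)-e_d\tilde H^{du}(-x,\xi,t),\qquad y=\frac{\xi-x}{2\xi}.
\label{Phi}
\end{equation}
The ERBL region is $0<y<1$, and the adjacent DGLAP region is $y<0$. We also need
\begin{equation}
J(w)=\int_{-\infty}^{\infty}dy\,\frac{\Phi(y)}{y+w+i0}.
\label{J}
\end{equation}
In this notation the LO result of \cite{BDP} is
\begin{equation}
\cH_{\rm LO}=-\frac{8\alpha_s}{3}\,J(0)\int_{-1}^1dz\,\frac{\phi_\pi(z)}{1-z^2}
\;\longrightarrow\;-4\alpha_sJ(0),
\label{LO}
\end{equation}
where the last form holds for the asymptotic DA, $\phi_\pi(z)=\frac34(1-z^2)$. The higher-order
terms~\cite{BM,Jia} add powers of $\alpha_s$ and logarithms of $Q'^2$. Thus factorization
requires that any contribution to $\cH$ of order $\alpha_s^0$ vanish as $Q'^2\to\infty$.

\section{Nonfactorizable mechanism at NLO}
\label{sec:3}

Following \cite{Tanaka}, we replace the pion by the current
$j^5_\mu=\bar d\gamma_\mu\gamma_5u$ with virtuality $s=q^2$,
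\begin{equation}
T_{\mu\nu}=i\int d^4z\,e^{iq'\cdot z}
\langle n(p')|{\rm T}\,j^5_\mu(0)\,j^{\rm em}_\nu(z)|p(p)\rangle .
\end{equation}
Let $\tilde q=q-q'(q\cdot q')/Q'^2$, which is parallel to $\varepsilon$. We define scalar
amplitudes by
\begin{equation}
\frac{{\cal P}^{\mu\nu}T_{\mu\nu}}{4{\cal P}^{\mu\nu}q_\mu q_\nu}
={\cal S}_H\,\Pi+{\cal S}_E\,\Pi_E,\qquad
{\cal P}^{\mu\nu}=g^{\mu\nu}-\frac{q'^\mu q'^\nu}{Q'^2}
-3\,\frac{\tilde q^\mu\tilde q^\nu}{\tilde q^2}.
\end{equation}
The tensor ${\cal P}$ is symmetric, traceless and orthogonal to $q'$. The pion contributes
$-if_\pi q_\mu\langle n|j^{\rm em}_\nu|\pi^-p\rangle/(-s)$ to $T_{\mu\nu}$. Because
${\cal P}^{\mu\nu}q_\mu=-2\tilde q^\nu$, only the amplitude (\ref{amp}) appears in the residue:
\begin{equation}
\Pi\big|_{\rm pole}=\frac{2\pi f_\pi^2}{3Q'^2}\,\frac{\cH}{-s}.
\label{pole}
\end{equation}

We calculate $\Pi$ with the operator product expansion (OPE) at twist two, where
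$\Delta=-2\xi P$. The GPDs $H$ and $E$ multiply an antisymmetric tensor and drop out. Gluon GPDs
do not contribute to a charge-exchange reaction. In the tree graph proportional to $e_u$, the
quark between the currents carries momentum $k=q'+(1-y)\Delta$ up to a sign. The same holds for
the $e_d$ graph after $x\to-x$. We introduce
\begin{equation}
a=-s,\qquad b=-Q'^2,\qquad D=Q'^2-s,\qquad \chi=-k^2=(1-y)a+yb .
\end{equation}
The symmetric part of the Dirac trace is proportional to
$k_\mu P_\nu+k_\nu P_\mu-g_{\mu\nu}k\cdot P$, and the two graphs contribute
$8\xi\,{\cal S}_H\,{\cal P}^{\mu\nu}P_\mu P_\nu\int dx\,\Phi\,(1-y)/\chi$ to
${\cal P}^{\mu\nu}T_{\mu\nu}$. Including the one-loop term, we have
\begin{equation}
\Pi=\int dy\,\Phi(y)\,C(y),\qquad
C=\frac{1-y}{\chi}-\ab\,\frac bD\,h(y),\qquad
\ab=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi}.
\label{OPE}
\end{equation}
In the $\overline{\rm MS}$ scheme, with $L_X=\ln(X/\mu^2)$,
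\begin{align}
h(y)={}&\frac{N}{\chi}
+\frac{L_\chi-L_a}{yD^2}\big[5b-a-b(L_\chi+L_a)\big]
+\frac{L_\chi-L_b}{(1-y)D^2}\big[5a-b-a(L_\chi+L_b)\big],
\nonumber\\
N={}&2L_\chi^2-3L_\chi-L_a^2+3L_a-L_b^2+3L_b-9 .
\label{h}
\end{align}

The coefficient function does not depend on the target. Equation~(\ref{h}) is Eq.~(20) of
\cite{BKM} in partial fractions, with $u=1-y$ and the logarithms taken real for spacelike
momenta. A symmetric pion DA tests only the part even under $y\to1-y$, whereas we also need the
odd part. For a nonsinglet quark line $\gamma_5$ can be anticommuted, so the odd part is fixed
by the product of two vector currents. It agrees with Eqs.~(2.17) and (2.18) of \cite{BJMM},
which give
\begin{equation}
C_\perp^{(1)}+C_L^{(1)}=-\tfrac12C_FD\,[h(y)-h(1-y)]
\end{equation}
for $Q^2=(a+b)/2$, $\omega=(b-a)/(a+b)$ and $z=\omega(1-2y)$ in the notation of that paper. To
see this, write $5b-a=2(a+b)-3D$ and $5a-b=2(a+b)+3D$. The terms with $2(a+b)$ make up
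$C_L^{(1)}$, and the rest is $C_\perp^{(1)}$.

We shall use the variables
\begin{equation}
v=-y,\qquad w=\frac{s}{Q'^2-s},
\end{equation}
for which $a=-Dw$, $b=-D(1+w)$ and $\chi=D(v-w)$. Then
\begin{align}
DC=\frac{1+v}{v-w}+\ab(1+w)\bigg\{\frac{N}{v-w}
&+\frac{L_\chi-L_a}{v}\big[5+4w-(1+w)(L_\chi+L_a)\big]
\nonumber\\
&+\frac{L_\chi-L_b}{1+v}\big[1-4w+w(L_\chi+L_b)\big]\bigg\}.
\label{DC}
\end{align}

The sum rule requires the discontinuity of $\Pi$ in the channel of the axial current. In the
physical region this differs from the imaginary part, because the channels of $Q'^2$ and
$W^2=(p+q)^2$ are open as well. To separate the channels we use the double distribution
(DD)~\cite{DD},
$\tilde H^{du}=\int d\beta\,d\alpha\,\delta(x-\beta-\xi\alpha)f(\beta,\alpha)$. For $\beta\ge0$
we put $\alpha=1-\beta-2\lambda$ and
$\varphi_\pm(\beta,\lambda)=e_uf(\pm\beta,\alpha)-e_df(\mp\beta,-\alpha)$. Then
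\begin{equation}
\Phi(y)=\frac1\xi\sum_\pm\int d\beta\,d\lambda\;\varphi_\pm(\beta,\lambda)\,
\delta(y-\lambda-c_\pm\beta),\qquad c_\pm=\frac{\xi\mp1}{2\xi},
\label{DD}
\end{equation}
where the integral runs over $\beta,\lambda\ge0$, $\beta+\lambda\le1$. On the support of the
delta function,
\begin{equation}
-\chi=(1-\beta-\lambda)\,s+\lambda\,Q'^2+\beta\,X_\pm,\qquad X_\pm=s+c_\pm D .
\label{weights}
\end{equation}
At leading twist $X_-=W^2$ and $X_+=(q-p')^2$. The quark virtuality is therefore an average of
channel invariants with nonnegative weights, and the singularity at $s=0$ comes from the corner
$\beta=\lambda=0$.

We assume that $\varphi_\pm$ are analytic inside the triangle, and that near this corner they
are finite sums of terms
\begin{equation}
\beta^{-\alpha_R}\lambda^n\,g_\pm(\beta,\lambda),\qquad \alpha_R<1,\quad n\ge0,
\label{class}
\end{equation}
with $g_\pm$ analytic at the arguments that occur in (\ref{KDD}) below. This covers Radyushkin's
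ansatz~\cite{DD} with Regge-behaved parton densities. Logarithms may be generated by
differentiating with respect to the exponents. Meson-exchange terms
$\delta(\beta)\lambda^ng(\lambda)$ with $n>0$ are also allowed; they correspond to
$\alpha_R\to1$.

We first take $Q'^2$ large and negative and $|\xi|>1$, where (\ref{DD}) defines the usual
extension of the GPD~\cite{cross}. Then $0<c_\pm<1$, and $\Phi$ is supported in $0\le y\le1$ and
vanishes at $y=0$. All of $Q'^2$ and $X_\pm$ are spacelike for $s\ll|Q'^2|$, so the only
singularities at low $s$ belong to the axial channel. In this Euclidean domain the standard
construction applies. We write a dispersion relation in $s$ at fixed $Q'^2$, $\xi$ and $t$,
replace the hadronic continuum by the OPE above a threshold $s_0$, and take the Borel transform
with parameter $M_B$. With (\ref{pole}) this gives
\begin{equation}
\cH=\frac{3Q'^2}{2\pi f_\pi^2}\int_0^{s_0}ds\,e^{-s/M_B^2}\rho(s),\qquad
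\rho(s)=\frac{\Pi(s+i0)-\Pi(s-i0)}{2\pi i}.
\label{SR}
\end{equation}

On the two sides of the cut we have $L_a=L_s\mp i\pi$ and $\chi\mp i0$. We pass from one side
to the other in two steps. In the first step we change $L_a$ and keep $\chi-i0$. After division
by $2\pi i$, this replaces $L_a$ by $-1$ and $L_a^2$ by $-2L_s$. Since (\ref{DC}) contains no
product $L_aL_\chi$, the remaining $y$ integrals are of tree type. They are given by
\begin{equation}
J(w)=-D\int dy\,\frac{\Phi(y)}{\chi-i0},
\label{Jgen}
\end{equation}
which extends (\ref{J}) outside the physical region. The contribution to $D\rho$ is
$\ab(1+w)G$, where
\begin{equation}
G=-(2+w)J(0)-(2L_s-3)\big[J(w)-(1+w)J(0)\big].
\label{G}
\end{equation}

In the second step we keep $L_a=L_s+i\pi$ and change $\chi-i0$ to $\chi+i0$. Only the interval
$\chi\le0$ contributes. There $v=w\sigma$ with $0\le\sigma\le1$, and $\chi=-s(1-\sigma)$. In the
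Euclidean domain $w<0$, and we define $K(v)=-\Phi(-v)$, so that
$dy\,\Phi\to w\,d\sigma\,K(w\sigma)$. The terms with a pole at $v=w$ follow from
\begin{equation}
\frac{1}{2\pi i}\,{\rm Disc}\int dy\,\Phi\,\frac{e^{\eta L_\chi}}{v-w}
=e^{\eta L_s}\frac{\sin\pi\eta}{\pi}\int_0^1d\sigma\,(1-\sigma)^{\eta-1}K(w\sigma).
\end{equation}
Put $\delta K=K(w\sigma)-K(w)$ and $\ell=L_s+\ln(1-\sigma)$. Expansion in $\eta$ gives the
following replacements for the numerators:
\begin{equation}
1\to K(w),\quad
L_\chi\to K(w)L_s+\int_0^1\frac{d\sigma\,\delta K}{1-\sigma},\quad
L_\chi^2\to K(w)\Big(L_s^2-\frac{\pi^2}{3}\Big)
+2\int_0^1\frac{d\sigma\,\ell\,\delta K}{1-\sigma}.
\end{equation}
In the last two terms of (\ref{DC}) we simply have $L_\chi\to-1$ and $L_\chi^2\to-2\ell$ under
the integral. The second step thus contributes $(1+w)[K(w)+\ab S]$ to $D\rho$, with
\begin{align}
S={}&K(w)\Big[L_s^2-L_b^2+3L_b+\frac{\pi^2}{3}-9-i\pi(2L_s-3)\Big]
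+\int_0^1d\sigma\,\frac{4\ell-3}{1-\sigma}\,\delta K
\nonumber\\
&+\int_0^1d\sigma\,K(w\sigma)\left[\frac{2(1+w)\ell-5-4w}{\sigma}
-\frac{w\,(2w\ell+1-4w)}{1+w\sigma}\right].
\label{S}
\end{align}
In the Euclidean domain ${\rm Im}\,J(w)=-\pi K(w)$, so $S+G$ is real, as it must be.

We now continue (\ref{SR}) to the physical region, as is done for the timelike hard
kernel~\cite{MPSW,Jia}. The causal prescription requires $Q'^2$ and $X_\pm$ to move through the
upper half-plane. A suitable path keeps $\nu=Q'^2/\xi>0$ fixed and starts from $Q'^2\ll-\nu$.
Along it
\begin{equation}
{\rm Im}\,X_\pm=\tfrac12\,{\rm Im}\,Q'^2\,\big(1\mp\nu s/|Q'^2|^2\big),
\end{equation}
which is positive for all $s\le s_0$ as long as $|Q'^2|^2>\nu s_0$. This takes us to large
positive $Q'^2$ and $0<\xi<1$. Lower values of $Q'^2$ are then reached along the real axis at
fixed $\xi$.

Three objects have to be followed along the path. The logarithm $L_b$ becomes
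$\ln(Q'^2/\mu^2)-i\pi$. By (\ref{weights}), ${\rm Im}\,\chi<0$ everywhere except at the corner,
so (\ref{Jgen}) stays analytic and ends at (\ref{J}). For $K$, Eq.~(\ref{DD}) gives
\begin{equation}
K(v)=\frac v\xi\sum_\pm\frac1{c_\pm}\int_0^1d\sigma\;
\varphi_\pm\Big(-\frac{v\sigma}{c_\pm},\,-v(1-\sigma)\Big).
\label{KDD}
\end{equation}
The arguments are positive multiples of $-w/c_\pm=s/(s-X_\pm)$ and $-w=s/(s-Q'^2)$. Therefore
(\ref{KDD}) remains valid in the physical region, provided that every negative argument is given
the phase $e^{+i\pi}$.

This function can be expressed by the GPD alone. For $0<\xi<1$ we have $c_+<0<c_-$. The
$\varphi_-$ term of (\ref{DD}) vanishes for $y<0$ and keeps its Euclidean form for small $y>0$.
The $\varphi_+$ term is $\xi^{-1}\int d\beta\,\varphi_+(\beta,y+|c_+|\beta)$. Its upper limit is
$(1-y)/c_-$ in both regions, while its lower limit is $0$ for $y>0$ and $y/c_+$ for $y<0$. (This
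structure of the two branches is well known~\cite{cross}.) Continue the expressions for $y>0$ to
$y=ve^{i\pi}$ and subtract them from those for $y=-v$. The common part of the $\beta$ integral
cancels, and what remains is (\ref{KDD}). Hence
\begin{equation}
K(v)=\Phi_{\rm DGLAP}(-v)-\Phi_{\rm ERBL}(ve^{i\pi}),\qquad v>0 .
\label{K}
\end{equation}

Collecting the two steps and using $Q'^2/D=1+w$, we obtain the NLO sum rule
\begin{equation}
\boxed{\;\cH=\frac{3}{2\pi f_\pi^2}\int_0^{s_0}ds\;e^{-s/M_B^2}\,(1+w)^2
\left\{K(w)+\frac{\alpha_s}{3\pi}\,\big[S+G\big]\right\}\;}
\label{main}
\end{equation}
with $w=s/(Q'^2-s)$. Here $K$, $S$ and $G$ are given by (\ref{K}), (\ref{S}) and (\ref{G}), with
$J$ from (\ref{J}) and $L_b=\ln(Q'^2/\mu^2)-i\pi$. The terms $K$ and $S$ involve only partons
within a distance of order $s_0/Q'^2$ from $y=0$, and we call them soft. The term $G$ involves
the whole GPD, and we call it hard.

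In our normalization, the sum rule of \cite{Tanaka} is (\ref{main}) without the $O(\alpha_s)$
term and without the second term of (\ref{K}). That result is obtained if the whole imaginary
part of the tree correlator at $s>0$ is assigned to the axial channel. The missing term can also
be seen directly in the physical region. At tree level $D\Pi=-(1+w)J(w)+\int dy\,\Phi$. As $s$
moves around the origin from $s+i0$ to $s-i0$, the pole at $y=-w$ crosses the ERBL part of the
integration contour and returns through the upper half-plane. It leaves behind the residue
$-2\pi i\,\Phi_{\rm ERBL}(we^{i\pi})$. The discontinuity of $J$ is therefore $-2\pi iK(w)$, in
agreement with (\ref{K}). In particular, if $\Phi$ is analytic at $y=0$, the tree correlator has
no branch point at $s=0$, and the tree amplitude vanishes whatever the value of $\Phi(0)$.

\section{Soft, hard and pion-pole contributions}
\label{sec:4}

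As in \cite{BKM}, we eliminate $f_\pi$ with the lowest-order two-point sum rule~\cite{SVZ},
$4\pi^2f_\pi^2=\int_0^{s_0}ds\,e^{-s/M_B^2}$. We write $\langle\cdots\rangle$ for the average
over $0<s<s_0$ with weight $e^{-s/M_B^2}$. Then (\ref{main}) becomes
\begin{equation}
\cH=6\pi\left\langle(1+w)^2\big\{K+\ab(S+G)\big\}\right\rangle .
\label{avg}
\end{equation}

Consider $Q'^2\to\infty$, so that $w\to0$. The formula of \cite{Tanaka} tends to $6\pi\Phi(0)$.
This is a leading-power term of order $\alpha_s^0$, which factorization excludes. In contrast,
inserting (\ref{class}) into (\ref{KDD}) gives
\begin{equation}
K(w)=-\frac{e^{i\pi n}}{\xi}\,B(1-\alpha_R,n+1)
\left[\frac{g_+(0,0)}{|c_+|^{1-\alpha_R}}
-e^{-i\pi\alpha_R}\frac{g_-(0,0)}{c_-^{1-\alpha_R}}\right]w^\kappa+O(w^{\kappa+1}),
\label{Kasy}
\end{equation}
where $B$ is the Euler beta function and $\kappa=n+1-\alpha_R>0$. The soft amplitude is thus
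suppressed by $(s_0/Q'^2)^\kappa$. By (\ref{S}), its radiative correction has the same power,
multiplied by at most two logarithms. For the usual valence parameters $n=1$ and $\alpha_R=1/2$
we have $\kappa=3/2$, and the soft amplitude is complex already at tree level.

Near $y=0$ the function $\Phi$ is H\"older continuous with any exponent
$\gamma<\min(\kappa,1)$. By the Plemelj-Privalov theorem the same holds for its Cauchy transform
$J$. Equation~(\ref{G}) then gives $\langle G\rangle\to-2J(0)$, and
\begin{equation}
\cH=-4\alpha_sJ(0)+O\big((s_0/Q'^2)^\gamma\big).
\label{limit}
\end{equation}
This is the factorization formula (\ref{LO}) for the asymptotic DA, including its normalization
and imaginary part.

For $\kappa>1$ we can expand one step further. With $J_k=\int dy\,\Phi(y)/(y+i0)^k$ we have
$J(w)=J_1-wJ_2+o(w)$, and the first power correction from the hard term is
\begin{equation}
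\delta\cH_{\rm hard}=\frac{2\alpha_s}{Q'^2}
\Big\langle s\,\big[(2L_s-8)J_1+(2L_s-3)J_2\big]\Big\rangle .
\label{NLP}
\end{equation}
Its coefficients agree with those in Eq.~(31) of \cite{BKM}.

The division into soft and hard terms depends on $\mu$, but their sum does not. This gives a
check of (\ref{main}) for a general GPD. For $y<1$ the one-loop nonsinglet evolution
equation~\cite{DD} reads
\begin{align}
\frac{1}{2\ab}\frac{d\Phi(y)}{d\ln\mu^2}={}&
\int_y^{\pm\infty}dy'\left[\frac1{y'-y}-\frac{1-y}{y'}\right]\Phi(y')
+\int_{-\infty}^ydy'\left[\frac1{y-y'}-\frac{y}{1-y'}\right]\Phi(y')
\nonumber\\
&+\left[\frac32-\ln\frac{|y|(1-y)}{\epsilon^2}\right]\Phi(y).
\end{align}
The sign in the first integral is that of $y$, and the integrals are cut off at
$|y'-y|=\epsilon\to0$. We continue the equation for $y>0$ through the upper half-plane to
$y=-w$ and subtract it from the equation for $y<0$. The result is
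\begin{align}
\frac{1}{2\ab}\frac{dK(w)}{d\ln\mu^2}={}&
\left[\frac32-\ln\frac{1+w}{w}\right]K(w)+2\int_0^1\frac{d\sigma\,\delta K}{1-\sigma}
+\int_0^1d\sigma\,K(w\sigma)\left[\frac{1+w}{\sigma}-\frac{w^2}{1+w\sigma}\right]
\nonumber\\
&-J(w)+(1+w)J(0).
\label{RG}
\end{align}
Differentiating the explicit logarithms in (\ref{G}) and (\ref{S}) shows that the right-hand
side equals $-\frac12\,\partial(S+G)/\partial\ln\mu^2$. Hence (\ref{main}) is independent of
$\mu$ through $O(\alpha_s)$. The last line of (\ref{RG}) also shows that evolution generates a
term $K\propto\alpha_sw$ even if it is absent at the input scale. This term cancels the scale
dependence of (\ref{NLP}).

The limit (\ref{limit}) lets us combine the sum rule with the best available leading-power
result, in the way BKM did for the pion form factor:
\begin{equation}
\cH_{\rm matched}=\cH_{\rm fact}
+6\pi\left\langle(1+w)^2\big\{K+\ab(S+G)\big\}+2\ab J(0)\right\rangle .
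\label{match}
\end{equation}
Here $\cH_{\rm fact}$ may be the NNLO amplitude of \cite{Jia}, in the normalization (\ref{amp})
and with any pion DA. The second term vanishes as a power of $s_0/Q'^2$ and is independent of
$\mu$ through $O(\alpha_s)$, so no leading-power contribution is counted twice.

To see the size of these effects we use a model whose integrals are elementary,
$f\propto\theta(\beta)\,\beta^{-1/2}[(1-\beta)^2-\alpha^2]$. Its forward limit is proportional to
$x^{-1/2}(1-x)^3$. We take $Q'^2=5$~GeV$^2$, $\tau=0.2$ and $s_0=0.7$~GeV$^2$ as in
\cite{Tanaka}, so that $c_+=-4$, $c_-=5$, and $w$ runs up to $w_0=7/43$. We choose the overall
factor such that $\varphi_+/\xi$ and $\varphi_-/\xi$ equal $\beta^{-1/2}\lambda(1-\beta-\lambda)$
times $e_u$ and $-e_d$, respectively. Equations~(\ref{KDD}) and (\ref{DD}) give
\begin{align}
K(w)&=w^{3/2}\left[e_u\Big(\frac23+\frac w2\Big)
-\frac{ie_d}{\sqrt5}\Big(\frac43+\frac{28w}{25}\Big)\right],
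\nonumber\\
\Phi(-w)&=e_u\left[w^{3/2}\Big(\frac23+\frac w2\Big)
+\frac{(1+w)^{3/2}}{\sqrt5}\Big(\frac{16}{75}-\frac{28w}{25}\Big)\right],
\nonumber\\
J_1&=\frac4{15}\left[e_u\frac{2+4A_+}{5}-e_d\frac{5A_--2}{4}\right],\qquad
J_2=\frac43\left[e_u\frac{3A_+-1}{5}-e_d\frac{3A_-+2}{8}\right],
\end{align}
where $A_+=\big[\ln\frac{\sqrt5+1}{\sqrt5-1}-i\pi\big]/\sqrt5$ and $A_-=\arctan2$.

In the local-duality limit $M_B\to\infty$ the tree term is
$6\pi(Q'^2/s_0)\int_0^{w_0}dw\,K$. For $\mu^2=s_0$, Eq.~(\ref{NLP}) reduces to
$-\alpha_s(s_0/Q'^2)(9J_1+4J_2)$. The contributions to $\cH$ are then as follows.
\begin{center}
\begin{tabular}{lc}
\hline\hline
Tree term with the formula of \cite{Tanaka} & $1.15$\\
Tree term of (\ref{main}) & $0.28+0.13\,i$\\
LO factorization, Eq.~(\ref{LO}) & $\alpha_s(-0.84+0.80\,i)$\\
First hard power correction, Eq.~(\ref{NLP})\qquad\qquad & $\alpha_s(-0.46+0.67\,i)$\\
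\hline\hline
\end{tabular}
\end{center}
In this model the subtraction in (\ref{K}) lowers the squared tree amplitude by a factor of
about 14. For $\alpha_s\simeq0.3$--$0.5$ the remaining soft term is still comparable to the LO
amplitude, and so is the hard power correction. These numbers are an illustration and not a
prediction of the cross section. They indicate that at J-PARC energies the $O(\alpha_s)$ part of
(\ref{main}) is as important as the tree term, and that it should be used without expansion in
$s_0/Q'^2$.

Finally we turn to the pion pole and the work of GK. The pole part of the GPD is
$\tilde E^{du}=\theta(\xi-|x|)F(t)\phi_\pi(x/\xi)/\xi$, where $F(t)$ is the pseudoscalar form
factor of the nucleon~\cite{BDP}. It gives $\Phi(y)=F(t)\psi(y)/(2\xi)$, with
$\psi(y)=2\phi_\pi(1-2y)$ on $0<y<1$. This function vanishes in the DGLAP region and does not
contribute to the sum rule of \cite{Tanaka}. It does contribute to (\ref{main}), already at tree
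level, through the second term of (\ref{K}).

In the Euclidean domain, (\ref{OPE}) and (\ref{SR}) for this $\Phi$ are the twist-two BKM sum
rule for the pion form factor, multiplied by a factor independent of $s$. Since (\ref{main}) is
their analytic continuation,
\begin{equation}
\cE_{\rm pole}=\frac{3Q'^2F(t)}{4\pi f_\pi^2\,\xi}\,F_\pi^{\rm SR}(Q'^2),
\label{Epole}
\end{equation}
where $F_\pi^{\rm SR}$ is the BKM form factor continued to timelike momenta. This is the
pion-exchange amplitude~\cite{BDP,GK} with both the soft and the hard part of the form factor.
Thus the Feynman mechanism for $\tilde H$ and the soft part of pion exchange are the same term
of (\ref{main}), evaluated for two different GPDs. The prescription of GK amounts to replacing
$F_\pi^{\rm SR}$ by its measured value. Because (\ref{main}) is linear in the GPD, this can be
done for the pole part while (\ref{match}) is used for the rest, again without double counting.

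The asymptotic DA provides an explicit test of $S$ and $G$. For $\Phi=y(1-y)$ on $0<y<1$ we have
$K=w(1+w)$ and $J(w)=\frac12+w-K\ln(Q'^2/s)$. The two integrals in (\ref{S}) are
\begin{equation}
-w\Big[(4+6w)L_s-7-\frac{23w}{2}\Big],\qquad w\Big[(2+3w)L_s-7-\frac{21w}{2}\Big],
\end{equation}
and $G=w-1-wL_s+(2L_s-3)K\ln(Q'^2/s)$. The scale $\mu$ cancels in the sum, which gives
\begin{equation}
F_\pi^{\rm SR}=6\int_0^{w_0}dw\,e^{-s/M_B^2}
\left\{w(1+w)\left[1+\ab\left(\frac{\pi^2}{3}-8
-\Big(\ln\frac{Q'^2}{s}-i\pi\Big)^2\right)\right]-\ab\right\},
\end{equation}
with $s=Q'^2w/(1+w)$ and $w_0=s_0/(Q'^2-s_0)$. This coincides with Eq.~(24) of \cite{BKM} at
$Q^2=-Q'^2-i0$.

For the parameters used above, the tree term is
$Q'^2F_\pi^{\rm SR}=Q'^2(3w_0^2+2w_0^3)\simeq0.44$~GeV$^2$. The values quoted in \cite{Tanaka}
for $Q'^2|F_\pi|$ are $0.15$~GeV$^2$ from LO factorization and $0.88$~GeV$^2$ from experiment.
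The soft term is thus about three times the LO hard term, and it has the opposite sign. It
reaches only half of the measured modulus, so at this mass the empirical form factor is the
better input for (\ref{Epole}).

\section{Conclusions}
\label{sec:5}

We have derived the twist-two light-cone sum rule for $\pi^-p\to\gamma_L^*n$ through
$O(\alpha_s)$, Eq.~(\ref{main}). Its soft part is governed by the nonanalytic part (\ref{K}) of
the GPDs at $x=\pm\xi$. This corrects the earlier tree-level sum rule and removes its conflict
with factorization. The result is independent of the factorization scale to this order, tends to
the LO factorized amplitude with the asymptotic DA at large $Q'^2$, and reduces to the NLO sum
rule for the pion form factor on the pion pole. Equation~(\ref{match}) adds the resulting power
corrections to the NNLO amplitude, with no nonperturbative input other than the GPDs and the
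duality threshold.

The derivation rests on the usual assumptions of the method: quark-hadron duality in the axial
channel, and analytic continuation in the large invariants, which averages over resonances in
$Q'^2$ and $W^2$. Keeping an energy variable other than $\xi$ fixed in the dispersion relation
would change the spectral density by terms of relative order $s/Q'^2$. This affects (\ref{NLP})
and is part of the duality uncertainty; it does not affect the leading terms in (\ref{Kasy}) and
(\ref{limit}). The GPDs must be given in an analytic form such as (\ref{class}).

We have not calculated the twist-four terms of the OPE, including those proportional to $t$ and
$m_N^2$, which can also contribute at order $1/Q'^2$. These terms, and an evaluation of
(\ref{match}) with fitted GPDs, are the next steps toward a quantitative prediction for J-PARC.

\end{document}
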